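\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{T{\footnotesize HEOREM}}
\newtheorem{lemma}{L{\footnotesize EMMA}}[section]
\newtheorem{coro}{C{\footnotesize OROLLARY}}
\newcommand{\ml}{\mathcal}
\newcommand{\paper}{\par\noindent\hangindent 25pt}

\begin{document}

\title{A Short Proof of the Hermite Approximation of Rectangular Beta-Laguerre Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider the beta-Laguerre ensemble with $n$ eigenvalues and parameter $p$. Jiang and Li (2015) prove that, after centering and scaling, its variation distance from the beta-Hermite ensemble goes to zero if $p/n^3\to\infty$. We give a one-page proof of this theorem for every $\beta>0$. The Kullback-Leibler distance between the two ensembles involves only three expectations, and each of them has a closed form. Hence no truncation, Taylor expansion, matrix model or central limit theorem is needed. The proof also gives an explicit bound on the variation distance, which equals $\sqrt{n^3/p}$ in the complex case.
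\end{abstract}

\section{Introduction}\label{intro}

Many data sets record a very large number $p$ of variables on a moderate number $n$ of individuals. The basic model is an $n\times p$ matrix $\mathbf{X}$ of independent normal entries, and inference often rests on the eigenvalues of the Wishart matrix $\mathbf{X}\mathbf{X}^*$. It is therefore useful to know when these eigenvalues can be replaced, all at once, by those of a Gaussian Wigner matrix.

The question makes sense for every $\beta>0$. For a real number $p>n-1$, the $\beta$-Laguerre ensemble has density function
\begin{equation}\label{Laguerre}
f_{n,\beta}(\lambda)=\frac{2^{-\beta np/2}\,G}{\prod_{j=1}^n\Gamma(\frac{\beta}{2}(p-n+j))}\,\Delta(\lambda)^{\beta}\prod_{i=1}^n\lambda_i^{\frac{\beta}{2}(p-n+1)-1}e^{-\lambda_i/2},\qquad \lambda\in(0,\infty)^n,
\end{equation}
and the $\beta$-Hermite ensemble has density function
\begin{equation}\label{Hermite}
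f_{\beta}(\mu)=(2\pi)^{-n/2}\,G\,\Delta(\mu)^{\beta}\prod_{i=1}^ne^{-\mu_i^2/2},\qquad \mu\in\mathbb{R}^n,
\end{equation}
where
\[
\Delta(\lambda)=\prod_{1\leq i<j\leq n}|\lambda_i-\lambda_j|\qquad\mbox{and}\qquad G=\prod_{j=1}^n\frac{\Gamma(1+\frac{\beta}{2})}{\Gamma(1+\frac{\beta}{2}j)}.
\]
These formulas can be found in Mehta (1991, Chapter 17) and Dumitriu and Edelman (2002). The values $\beta=1,2,4$ correspond to real, complex and quaternion matrices.

Theorem 1 of Jiang and Li (2015) states that a linear transform of (\ref{Laguerre}) is close to (\ref{Hermite}) in variation distance when $p/n^3\to\infty$. Their proof shows that the ratio of the two densities goes to one in probability under the Hermite ensemble. It has three parts:

(i) a tail estimate for the extreme Hermite eigenvalues, which permits a truncation;

(ii) a Taylor expansion of the logarithm of the ratio, whose odd terms are controlled by the central limit theorem of Dumitriu and Edelman (2006);

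(iii) an asymptotic expansion of the normalizing constants.

In this paper we average the logarithm of the ratio under the \emph{Laguerre} ensemble and do not expand it. Parts (i) and (ii) then give way to three exact identities, obtained by one differentiation and one integration by parts. Part (iii) is reduced to the remark that the constant in the ratio is a product of $n$ numbers, each at most one. Besides (\ref{Laguerre}) and (\ref{Hermite}), the only results we quote in the proof are Pinsker's inequality and Binet's form of the Stirling formula.

Section \ref{convergence} contains the theorem, a comparison with earlier proofs and an application to Wishart matrices. Section \ref{proofs} contains the proofs.

\section{Convergence of Laguerre Ensembles to Hermite Ensembles with an Explicit Rate}\label{convergence}

For probability measures $P$ and $Q$ with density functions $f$ and $g$, the variation distance and the Kullback-Leibler distance are
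\[
\|P-Q\|=2\sup_{B}|P(B)-Q(B)|=\int|f-g|\qquad\mbox{and}\qquad D(P\,\|\,Q)=\int f\log\frac{f}{g}.
\]
Neither changes if the same invertible affine map is applied to $P$ and $Q$. They are related by Pinsker's inequality (see, e.g., Lemma 2.5 from Tsybakov (2009)):
\begin{equation}\label{Pinsker}
\|P-Q\|^2\leq 2D(P\,\|\,Q).
\end{equation}
We write $\ml{L}(Z)$ for the law of $Z$, and $a_n\gg b_n$ if $a_n/b_n\to\infty$. The last assertion below is the theorem of Jiang and Li (2015).

\begin{theorem}\label{main}
Given $\beta>0$ and $n\geq 1$, let $\lambda$ and $\mu$ have the densities (\ref{Laguerre}) and (\ref{Hermite}), respectively. Define $x=(x_1,\cdots,x_n)$ by $x_i=\sqrt{\frac{p}{2\beta}}\big(\frac{\lambda_i}{p}-\beta\big)$. If $p\geq n-1+\frac{2}{\beta}$, then
\begin{equation}\label{bound}
\|\ml{L}(x)-\ml{L}(\mu)\|^2\leq 2D\big(\ml{L}(x)\,\|\,\ml{L}(\mu)\big)\leq\frac{n\big(\beta(n-1)+2\big)^2}{2\beta p}.
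\end{equation}
In particular, $\|\ml{L}(x)-\ml{L}(\mu)\|\to 0$ if (i) $n\to\infty$ and $p=p_n\gg n^3$, or (ii) $n$ is fixed and $p\to\infty$.
\end{theorem}

The idea is as follows. The factor $\Delta^{\beta}$ cancels in the ratio of the densities, so the logarithm of the ratio is an affine function of $\sum\log\lambda_i$, $\sum\lambda_i$ and $\sum\lambda_i^2$. After centering, the linear term has mean zero. The logarithmic and quadratic terms have means of order $n^2$, which cancel up to a fraction of order $n/p$. This leaves $n^3/p$.

Several other proofs are available for $\beta=1$. Bubeck et al (2016) obtain that case independently of Jiang and Li, also by truncation and Taylor expansion, and R\'acz and Richey (2019) refine the expansion to treat $p/n^3\to c\in(0,\infty)$. Bubeck and Ganguly (2018) use (\ref{Pinsker}) and the chain rule for entropy; they allow log-concave entries, but remove the diagonal of the matrix and lose a logarithmic factor. The closest proof to ours is that of Meyer (2026), who applies (\ref{Pinsker}) with the two laws in the opposite order. The distance $D(\ml{L}(\mu)\,\|\,\ml{L}(x))$ is infinite, because the $x_i$ are bounded below and the $\mu_i$ are not. His proof therefore conditions on a bound for the spectral norm, and then uses a Taylor expansion and the first four trace moments of the Gaussian orthogonal ensemble (GOE).

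The order of the two laws in (\ref{bound}) follows Jiang and Ma (2019), who study blocks of random orthogonal matrices, and Ma and Shen (2018), who approximate $\beta$-Jacobi ensembles by $\beta$-Laguerre ensembles. Ma and Shen expand the logarithm to the third order and estimate the resulting moments from a bidiagonal matrix model. We use instead the exact mean of $\sum\log\lambda_i$, which is classical and familiar from the formula for the entropy of the Wishart distribution. Our contribution is the observation that this formula and the two inequalities in Lemma \ref{gamma} make all such expansions unnecessary.

Theorem \ref{main} also gives the main result of Meyer (2026), with an explicit constant.

\begin{coro}\label{matrix}
Let $\mathbf{X}$ be an $n\times p$ matrix of i.i.d.\ $N(0,1)$ entries with $p>n$. Let $\mathbf{H}$ be an $n\times n$ GOE matrix, with variance $2$ on the diagonal and $1$ off the diagonal. Then
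\[
\big\|\ml{L}(\mathbf{X}\mathbf{X}^*)-\ml{L}(p\,\mathbf{I}_n+\sqrt{p}\,\mathbf{H})\big\|\leq (n+1)\sqrt{\frac{n}{2p}}.
\]
\end{coro}

If $n\to\infty$ and $p/n^3\to c\in(0,\infty)$, this bound goes to $(2c)^{-1/2}$. By R\'acz and Richey (2019), the left hand side has a limit which is asymptotic to $(3\pi c)^{-1/2}$ as $c\to\infty$. So the order of the bound cannot be improved.

\section{Proofs of Results in Section \ref{convergence}}\label{proofs}

We first record two inequalities for the Gamma function and its logarithmic derivative $\psi=\Gamma'/\Gamma$.

\begin{lemma}\label{gamma}
If $0<s\leq r$, then
\[
\Gamma(s)\geq\sqrt{2\pi}\,r^{s-\frac12}e^{-r}\qquad\mbox{and}\qquad\psi(s)-\log r\leq\frac{s-\frac12}{r}-1.
\]
\end{lemma}

\noindent\textbf{Proof}. Binet's formula (Whittaker and Watson (1927), Section 12.32) reads
\[
\log\Gamma(s)=\Big(s-\frac12\Big)\log s-s+\log\sqrt{2\pi}+2\int_0^{\infty}\frac{\arctan(t/s)}{e^{2\pi t}-1}\,dt,\qquad s>0.
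\]
The integral is positive and decreasing in $s$, so $\Gamma(s)\geq\sqrt{2\pi}\,s^{s-\frac12}e^{-s}$ and $\psi(s)\leq\log s-\frac{1}{2s}$. The first assertion follows since $t^{s-\frac12}e^{-t}$ is decreasing in $t\geq s$. The second follows since $\log\frac{s}{r}\leq\frac{s}{r}-1$ and $\frac{1}{2s}\geq\frac{1}{2r}$. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}}. Set
\[
r=\frac{\beta p}{2},\qquad m=1+\frac{\beta}{2}(n-1)\qquad\mbox{and}\qquad s_i=r-\frac{\beta}{2}(n-i),\quad 1\leq i\leq n.
\]
The assumption on $p$ says that $r\geq m$. Also, $0<s_i\leq r$ and
\begin{equation}\label{sum}
\sum_{i=1}^n\Big(s_i-\frac12\Big)=nr-\frac{nm}{2}.
\end{equation}
Put $y_i=\lambda_i/2=r+\sqrt{r}\,x_i$. By (\ref{Laguerre}) and (\ref{Hermite}), the vectors $(y_i)_{i\leq n}$ and $(r+\sqrt{r}\,\mu_i)_{i\leq n}$ have densities
\[
f(y)=G\,\Delta(y)^{\beta}\prod_{i=1}^n\frac{y_i^{r-m}e^{-y_i}}{\Gamma(s_i)}\qquad\mbox{and}\qquad g(y)=G\,\Delta(y)^{\beta}\prod_{i=1}^n\frac{e^{-(y_i-r)^2/(2r)}}{\sqrt{2\pi}\,r^{m/2}}
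\]
on $(0,\infty)^n$ and $\mathbb{R}^n$, respectively. Thus $D(\ml{L}(x)\,\|\,\ml{L}(\mu))=E\log\frac{f(y)}{g(y)}$, where $y$ has density $f$.

\medskip
\noindent{\it The ratio of the densities.} Using (\ref{sum}) to distribute the powers of $r$, we have
\[
\frac{f(y)}{g(y)}=\prod_{i=1}^n\frac{\sqrt{2\pi}\,r^{s_i-\frac12}e^{-r}}{\Gamma(s_i)}\cdot\prod_{i=1}^n\Big(\frac{y_i}{r}\Big)^{r-m}\exp\Big\{-(y_i-r)+\frac{(y_i-r)^2}{2r}\Big\}
\]
whenever $f(y)>0$. By Lemma \ref{gamma}, every factor of the first product is at most one. Hence
\begin{equation}\label{ratio}
\log\frac{f(y)}{g(y)}\leq (r-m)\sum_{i=1}^n\log\frac{y_i}{r}-\sum_{i=1}^n(y_i-r)+\frac{1}{2r}\sum_{i=1}^n(y_i-r)^2.
\end{equation}

\medskip
\noindent{\it The three expectations.} For fixed $n$ and $\beta$, the identity $\int f=1$ holds for all real $r>m-1$. Differentiating in $r$ under the integral sign, as dominated convergence allows, we get $E\sum_i\log y_i=\sum_i\psi(s_i)$. By Lemma \ref{gamma} and (\ref{sum}),
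\begin{equation}\label{logmean}
E\sum_{i=1}^n\log\frac{y_i}{r}\leq\sum_{i=1}^n\Big(\frac{s_i-\frac12}{r}-1\Big)=-\frac{nm}{2r}.
\end{equation}

For the other two sums we integrate by parts, in the manner of Aomoto (1987). Let $k=1$ or $2$. As a function of $y_i$, the product $y_i^kf$ is absolutely continuous and vanishes at $0$ and $\infty$. Its derivative is integrable on $(0,\infty)^n$, since the only possible singularities are of the form $|y_i-y_j|^{\beta-1}$ with $\beta>0$. Therefore
\[
0=\sum_{i=1}^n\int\frac{\partial (y_i^kf)}{\partial y_i}\,dy=E\Big[(k+r-m)\sum_{i=1}^ny_i^{k-1}-\sum_{i=1}^ny_i^k+\beta\sum_{i<j}\frac{y_i^k-y_j^k}{y_i-y_j}\Big].
\]
The last term in the bracket equals $n(m-1)$ if $k=1$, and $2(m-1)\sum_iy_i$ if $k=2$. So $E\sum_iy_i=nr$ and $E\sum_iy_i^2=nr(r+m)$, that is,
\begin{equation}\label{moments}
E\sum_{i=1}^n(y_i-r)=0\qquad\mbox{and}\qquad E\sum_{i=1}^n(y_i-r)^2=nmr.
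\end{equation}
(These two identities are known; see, e.g., Ma and Shen (2018).)

\medskip
\noindent{\it Conclusion.} Take expectations in (\ref{ratio}). Since $r\geq m$, (\ref{logmean}) and (\ref{moments}) give
\[
D\big(\ml{L}(x)\,\|\,\ml{L}(\mu)\big)\leq-(r-m)\frac{nm}{2r}+\frac{nm}{2}=\frac{nm^2}{2r}.
\]
Together with (\ref{Pinsker}), this is (\ref{bound}). In both cases (i) and (ii) we have $n^3/p\to 0$. Hence $p\geq n-1+\frac{2}{\beta}$ eventually, and the right hand side of (\ref{bound}) is at most $\frac{(\beta+2)^2}{2\beta}\cdot\frac{n^3}{p}\to 0$. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Corollary \ref{matrix}}. Take $\beta=1$ in Theorem \ref{main}. Listed in random order, the eigenvalues of $(\mathbf{X}\mathbf{X}^*-p\,\mathbf{I}_n)/\sqrt{2p}$ and of $\mathbf{H}/\sqrt{2}$ are distributed as $x$ and $\mu$, respectively. The laws of both matrices are invariant under orthogonal conjugation. So they are the laws of $\mathbf{O}\,\mathrm{diag}(x)\,\mathbf{O}^*$ and $\mathbf{O}\,\mathrm{diag}(\mu)\,\mathbf{O}^*$, where $\mathbf{O}$ is an independent Haar orthogonal matrix. Conditioning on $\mathbf{O}$ shows that their variation distance is at most $\|\ml{L}(x)-\ml{L}(\mu)\|$. Now apply (\ref{bound}). \hfill$\blacksquare$

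\section*{References}
\small

\paper Aomoto, K. (1987). Jacobi polynomials associated with Selberg integrals. {\it SIAM J. Math. Anal.} 18, 545--549.

\paper Bubeck, S., Ding, J., Eldan, R. and R\'acz, M. Z. (2016). Testing for high-dimensional geometry in random graphs. {\it Random Structures Algorithms} 49, 503--532.

\paper Bubeck, S. and Ganguly, S. (2018). Entropic CLT and phase transition in high-dimensional Wishart matrices. {\it Int. Math. Res. Not.} 2018(2), 588--606.

\paper Dumitriu, I. and Edelman, A. (2002). Matrix models for beta ensembles. {\it J. Math. Phys.} 43, 5830--5847.

\paper Dumitriu, I. and Edelman, A. (2006). Global spectrum fluctuations for the $\beta$-Hermite and $\beta$-Laguerre ensembles via matrix models. {\it J. Math. Phys.} 47, 063302.

\paper Jiang, T. and Li, D. (2015). Approximation of rectangular beta-Laguerre ensembles and large deviations. {\it J. Theoret. Probab.} 28, 804--847. arXiv:1309.3882.

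\paper Jiang, T. and Ma, Y. (2019). Distances between random orthogonal matrices and independent normals. {\it Trans. Amer. Math. Soc.} 372, 1509--1553.

\paper Ma, Y. and Shen, X. (2018). Approximation of beta-Jacobi ensembles by beta-Laguerre ensembles. arXiv:1807.03446.

\paper Mehta, M. L. (1991). {\it Random Matrices}, 2nd ed. Academic Press, Boston.

\paper Meyer, R. A. (2026). A non-asymptotic bound on the TV distance between a Wishart matrix and an appropriately scaled GOE matrix. arXiv:2606.16018.

\paper R\'acz, M. Z. and Richey, J. (2019). A smooth transition from Wishart to GOE. {\it J. Theoret. Probab.} 32, 898--906.

\paper Tsybakov, A. B. (2009). {\it Introduction to Nonparametric Estimation}. Springer, New York.

\paper Whittaker, E. T. and Watson, G. N. (1927). {\it A Course of Modern Analysis}, 4th ed. Cambridge University Press.

\end{document}
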